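\documentclass[aps,pra]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\pp{\parallel}
\def\up{\uparrow}
\def\dn{\downarrow}
\def\ip#1#2{\langle #1,#2\rangle}

\begin{document}

\title{Quantum anomalous Hall ferromagnetism in the $p$-orbital honeycomb
optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact ground states of repulsive two-component fermions in
the $p$-orbital honeycomb lattice whose sites rotate at an angular velocity
$\Omega$. The filling is one fermion per unit cell, at which the free system
is a metal. We prove that the system is a fully polarized quantum anomalous
Hall insulator whenever $|\Omega|$ is nonzero and below a fixed fraction of
both the hopping $t_\pp$ and the repulsion $U$. No band projection is made,
$U$ may be arbitrarily large, and the conditions are uniform in the system
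size. The Chern band is not flat: the ratio of its width to the band gap tends
to one at small $\Omega$. The critical repulsion is of the order of $|\Omega|$,
and the charge gap is asymptotically equal to the band gap. The state survives
weak $\pi$-bonding and forms a density plateau in a soft trap. The proof bounds
the singlet pair amplitudes at all length scales in terms of the excitation
energy.
\end{abstract}
\maketitle

\section{Introduction}

A filled band with a nonzero Chern number carries a quantized Hall conductance
\cite{tknn}. Haldane showed that such a band requires no Landau levels
\cite{haldane}, and the resulting quantum anomalous Hall effect (QAHE) has been
seen in magnetic topological insulators \cite{chang}. His model has also been
built with cold atoms \cite{jotzu}. In moir\'e materials the QAHE arises
because interactions polarize the fermions into one of several degenerate Chern
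bands \cite{serlin}. Such a state is called a Chern ferromagnet.

The $p$-orbital honeycomb optical lattice offers a simple route to Chern bands.
With $\sigma$-bonding alone, its lowest band is flat and touches the second
band at the zone center \cite{wu2007}. Rotating every site about its own center
\cite{gemelke} opens a gap there and gives the lowest band the Chern number
$\pm1$ \cite{wu2008}. Zhang, Hung, Zhang, and Wu \cite{source} worked out the
QAHE of this system, including its density plateaus and currents in a trap.
Their calculations are for free single-component fermions, and they pointed to
ferromagnetism as a possible effect of interactions. For two components,
flat-band ferromagnetism is known at $\Omega=0$ \cite{zhw}, and other fillings
of the non-rotating lattice have been treated by mean-field theory
\cite{zhw,sun}.

Rigorous results on interacting QAHE states fall mainly into two groups. In the
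first, the free system is already gapped, and the Hall conductance is shown to
be unchanged by weak interactions \cite{gmp}. In the second, the Chern band is
exactly flat. This group includes projected Hamiltonians
\cite{lian,stubbs,goncalves} and a Hubbard model on a thin torus \cite{katsura}.
With finite-range hopping, however, an isolated Chern band in two dimensions
always disperses \cite{chen}. The stability of the ferromagnet in dispersive
Chern bands has been examined through spin waves and numerical diagonalization
\cite{doretto,su}.

For topologically trivial bands much more is known. The flat-band ferromagnets
of Mielke \cite{mielke1991} and Tasaki \cite{tasaki1992} survive special
dispersive perturbations \cite{tasaki1995,kitamura}, even in the presence of a
band touching \cite{tanakaueda,tanaka}. These proofs split the Hamiltonian into
local terms built from compactly supported orbitals of the occupied band. An
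isolated Chern band is not spanned by such orbitals \cite{read}. The rotating
lattice poses a second difficulty. The same coupling $\Omega$ produces both the
gap and the dispersion, so their ratio is not a small parameter.

In this paper we overcome both difficulties and extend the lowest QAHE plateau
of Ref.~\cite{source} to two-component fermions with arbitrarily strong contact
repulsion. The spin polarization is derived rather than assumed. We know of no
published proof of a Chern ferromagnetic ground state in an unprojected
two-dimensional Hubbard model whose band width is comparable to its band gap.

Sec.~\ref{sect:ham} defines the model, and Sec.~\ref{sect:main} gives the result
with a physical picture. The proof occupies Secs.~\ref{sect:band} to
\ref{sect:energy}, which treat the bands, the singlet amplitudes, and the
energy. The trap is added in Sec.~\ref{sect:trap}. Detection is discussed in
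Sec.~\ref{sect:dect}, and Sec.~\ref{sect:conc} concludes.

\section{The tight-binding Hamiltonian with rotation and repulsion}
\label{sect:ham}

\subsection{The band Hamiltonian}

We take $N_c=\ell^2$ unit cells on the periodic $\ell\times\ell$ lattice with
sixfold symmetry. The unit vectors $\hat e_{1,2,3}$ point from an $A$-site to
its neighbors, and $|\vec r,\hat e_i\rangle$ is the $p$-orbital along $\hat e_i$
at site $\vec r$. For the bond $e=(\vec r,\vec r+\hat e_i)$ put
$y_e=|\vec r,\hat e_i\rangle+|\vec r+\hat e_i,\hat e_i\rangle$, and let
$(Bf)_e=\ip{y_e}{f}$. The single-particle Hamiltonian of Ref.~\cite{source},
shifted by $\frac32t_\pp$, is
\be
h=t_\pp B^\dagger B-\Omega L_z+t_\perp h_\pi .
\label{eq:h}
\ee
Here $L_z$ is the on-site orbital angular momentum, $\hbar=1$, and $h_\pi$ is
the nearest-neighbor $\pi$-bonding. The bands are
$\epsilon_1\le\dots\le\epsilon_4$. We write $P$ for the projector onto the
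lowest band, $Q=1-P$, and $P_0$ for the projector onto $\ker B$.

The space $\ker B$ is the flat band at $\Omega=t_\perp=0$. It contains one
normalized state $a_p$ for each hexagon $p$, with tangential orbitals on its six
sites \cite{wu2007}. The three components of an orbital along $\hat e_{1,2,3}$
sum to zero. Therefore $\ker B$ is the space of divergence-free flows on the
bonds, as in the line-graph models \cite{mielke1991}. The flow from $A$ to $B$
is the component of the $A$-site orbital along the bond.

We label the half-bonds by $x=(\vec r,i)$ and define
\be
v_x=\sqrt{2/3}\,|\vec r,\hat e_i\rangle,\qquad \phi_x=Pv_x,\qquad
\sum_x|v_x\rangle\langle v_x|=1 .
\ee
There are six half-bonds per cell, all equivalent by symmetry, so
$\|\phi_x\|^2=\frac16$. If $x$ lies along the hexagon $p$, then
$|\ip{v_x}{a_p}|^2=\frac1{12}$.

\subsection{The contact interaction}

Let $c_\sigma(f)$ annihilate a fermion of spin $\sigma$ in the orbital $f$, with
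$\{c_\sigma(f),c^\dagger_{\sigma'}(g)\}=\delta_{\sigma\sigma'}\ip fg$. Put
$n_\sigma(f)=c^\dagger_\sigma(f)c_\sigma(f)$ and $n=n_\up+n_\dn$. The
Hamiltonian is
\be
H=H_0+H_{\rm int},\qquad H_{\rm int}=2U\sum_x n_\up(v_x)\,n_\dn(v_x),
\ee
where $H_0$ is the second quantization of $h$ for both spins. This is the
$s$-wave interaction of Ref.~\cite{zhw}. It vanishes for on-site triplets, and
gives the three on-site singlets the energies $\frac43U,\frac23U,\frac23U$.

We shall use the singlet pair operators
\be
A(f,g)=c_\dn(f)c_\up(g)+c_\dn(g)c_\up(f),\qquad
C(f)=c^\dagger_\up(f)c^\dagger_\dn(f)=\tfrac12A(f,f)^\dagger .
\ee
For a unit vector $f$, $e(f)=C(f)^\dagger C(f)$ projects onto the states in
which $f$ is empty. With $C_x=C(\phi_x)$, two positive operators measure the
particles above the lowest band and the holes in it:
\be
K=\sum_{\vec k}\sum_{i\ge2}\epsilon_i(\vec k)\,n_{i\vec k},\qquad
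H_{\rm hole}=\sum_xC_x^\dagger C_x .
\ee
The band occupations $n_{i\vec k}$ are summed over spin.

\section{The appearance of the Chern ferromagnet at small rotation}
\label{sect:main}

Let $\mathcal F$ be the spin multiplet, with $S=N_c/2$, of the state in which
spin-up fermions fill the lowest band. Its energy is
$E_0=\sum_{\vec k}\epsilon_1(\vec k)$ for every $U$.

\medskip\noindent
{\bf Theorem.} {\it For each $0<\eta<\frac12$ there is a constant $c_\eta>0$
with the following property. Suppose that
\be
0<|\Omega|\le c_\eta\min(t_\pp,U),\qquad
|t_\perp|\ln\frac{t_\pp}{|\Omega|}\le c_\eta|\Omega|,\qquad
N_c\ge\frac{t_\pp}{c_\eta|\Omega|}.
\label{eq:hyp}
\ee
Then for $\eta|\Omega|\le\mu\le(1-\eta)|\Omega|$, on the whole Fock space,
\be
H-\mu N\ \ge\ E_0-\mu N_c+\frac\eta4K+\frac12H_{\rm int}
+\eta|\Omega|H_{\rm hole}.
\label{eq:main}
\ee
The ground states of $H-\mu N$ are exactly the states of $\mathcal F$. Their
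Hall conductance in the thermodynamic limit is ${\rm sgn}(\Omega)$ in units of
$1/(2\pi\hbar)$, and their charge gap is at least $(1-2\eta)|\Omega|$.}
\medskip

Both the band gap and the width $W$ of the lowest band are $|\Omega|$ to leading
order. The charge gap cannot exceed the band gap, so the two agree
asymptotically. The condition on $U$ has the optimal order: we show in
Sec.~\ref{subsect:conseq} that no ground state with $N=N_c$ is fully polarized
when $U<3W$.

The physical picture is as follows. The rotation lowers the flat band by about
$|\Omega|$, but only within a momentum $1/\xi$ of the zone center, where
$\xi=(t_\pp/|\Omega|)^{1/2}$. To gain this energy twice, the system must place a
singlet pair in a wave packet of size $\xi$. One way is to twist the spins over
that distance, which costs repulsion. The other is to create holes, which cost
only about $|\Omega|$ each. A direct estimate allows one such pair per hole, and
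the comparison is then inconclusive. We show that dilute holes are far less
effective than this. They cannot unwind the spins, because breaking the exchange
between two plaquettes leaves behind an extra hole that can be counted.

\section{Band structures at small rotation}
\label{sect:band}

We set $t_\pp$ and the bond length to one. By time reversal we may take
$\Omega=\xi^{-2}>0$. Put $\tau=2|t_\perp|\,\|h_\pi\|$. The notation $X\lesssim Y$
means $X\le{\rm const}\times Y$, with a constant independent of all parameters
and of the state. The notation $X\asymp Y$ means that both directions hold. By
Eq.~(\ref{eq:hyp}) we may assume that $\xi$, $\Omega/\tau$, and $\ell/\xi$ are as
large as needed. A vector is called {\it local} if it has norm $\lesssim1$ and is
supported within a distance $\lesssim1$ of the point under consideration.

\subsection{The spectra and the band projector}

Define $s=|\sum_ie^{i\vec k\cdot\hat e_i}|^2$, $\nu=(9-s)/8$, and
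$\lambda^2=\nu+\Omega$. Then $\nu\asymp|\vec k|^2$ in the first Brillouin zone.
At $t_\perp=0$, the odd powers of $h(\vec k)-\frac32$ are traceless. Its square
has the trace $4\Omega^2+(9+s)/2$, and its determinant is
$\Omega^4+\Omega^2(9-3s)/4+9s/16$. Hence (see also Ref.~\cite{zlw})
\be
\epsilon_{1,2}=\frac32-\Big[\frac94+\Omega^2-\nu\pm\sqrt{\nu^2+\Omega^2s}\Big]^{1/2}.
\label{eq:bands}
\ee
The first band extends from $-\Omega$ to $-\Omega^2/3+O(\Omega^4)$, and the
second has its minimum $\Omega$ at $\vec k=0$. The $\pi$-bonding moves each level
by at most $\tau/2$. Since $\epsilon_2\asymp\nu$ at $\Omega=t_\perp=0$, we have
\be
|\epsilon_1|\lesssim\Omega,\qquad \epsilon_2\ge\Omega-\tau/2,\qquad
\epsilon_2\asymp\epsilon_2-\epsilon_1\asymp\lambda^2 .
\label{eq:gap}
\ee

The eigenvalue equation gives $\|B^\dagger BP(\vec k)\|\lesssim\Omega$, and the
nonzero eigenvalues of $B^\dagger B(\vec k)$ are $\gtrsim\nu$. Thus
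$\|BP\|^2\lesssim\min(\Omega,\Omega^2/\nu)$ and
$\|(1-P_0)P\|\lesssim\min(1,\Omega/\nu)$. Both $P$ and $P_0$ have rank one at
$\vec k\ne0$, so
\be
\|BP(\vec k)\|\lesssim\Omega/\lambda,\qquad
\|P(\vec k)-P_0(\vec k)\|\lesssim\Omega/\lambda^2 .
\ee
Averaging the squares over $\vec k$, we obtain for local $u$ and $\kappa\ge1/\xi$
\be
\|Py_e\|\lesssim\Omega\sqrt{\ln\xi}\lesssim\xi^{-9/5},\qquad
\|(P-P_0)u\|\lesssim1/\xi,\qquad \|1_{\lambda\le\kappa}Qu\|\lesssim\kappa .
\label{eq:small}
\ee

Let $w=\tau-\epsilon_1$. For derivatives of any fixed order $m$ in $\vec k$,
\be
\|\partial^mP\|\lesssim\lambda^{-m},\qquad
w\asymp\Omega^2/\lambda^2+\tau,\qquad |\partial^mw|\lesssim w\lambda^{-m}.
\label{eq:symbol}
\ee
Away from $\vec k=0$ the first bound follows from the gap. Near $\vec k=0$, the
projector $P_{12}$ onto the lower two bands is smooth in
$(\vec k,\Omega,t_\perp)$. The matrix $hP_{12}$ is $O(|\vec k|^2)$ at
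$\Omega=t_\perp=0$, so its derivatives are $O(\lambda^{2-m})$. Let $G$ be its
traceless part on the range of $P_{12}$, and
$g^2=\frac12{\rm tr}\,G^2\asymp\lambda^4$. Then $P=\frac12(P_{12}-G/g)$, and the
product rule gives the first bound.

At $t_\perp=0$, the statements on $w$ follow from Eq.~(\ref{eq:bands}) in the
form
\be
w=\frac{\Omega^2}{3-\epsilon_1}
\Big[1+\frac{s}{\nu+\sqrt{\nu^2+\Omega^2s}}\Big],\qquad
\nu^2+\Omega^2s\asymp\lambda^4 .
\ee
The $\pi$-bonding changes $\epsilon_1$ by
$\int_0^{t_\perp}{\rm tr}(Ph_\pi)\,dt_\perp'$. This is at most $\tau/2$ in size,
and its derivatives are $O(\tau\lambda^{-m})$. Eq.~(\ref{eq:symbol}) follows.

\subsection{Wave packets}

Let $R_j=2^j$ run from $1$ to $\xi$. Choose a smooth dyadic partition
$\sum_j\theta_j(\vec k)^2=1$, with $\theta_j$ supported where
$\lambda\asymp1/R_j$ and $|\partial^m\theta_j|\lesssim R_j^m$. For $u$ local at
$x$, let $f$ be one of $\theta_j^2Pu$, $\theta_j^2Qu$, or
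$\theta_j\sqrt w\,Pu$. Integration by parts and Eq.~(\ref{eq:symbol}) give, for
any fixed $m$,
\be
|f(\vec r)|\lesssim M_jR_j^{-2}\big(1+|\vec r-x|/R_j\big)^{-m}.
\label{eq:packet}
\ee
Here $M_j=1$ in the first two cases, and $M_j^2=\Omega^2R_j^2+\tau$ in the third.
The bound survives periodization because $R_j\le\ell$.

\section{Singlet amplitudes in the homogeneous system}
\label{sect:singlet}

Every operator in Eq.~(\ref{eq:main}) is translationally invariant. It is
therefore enough to test it in a translationally invariant density matrix
$\varrho$. We regard $\psi=\varrho^{1/2}$ as a vector, so that
$\|O\psi\|^2={\rm tr}\,\varrho\,O^\dagger O$. Define
\be
\alpha^2=\frac{\langle H_{\rm int}\rangle}{2UN_c},\qquad
\beta^2=\frac{\langle K\rangle}{N_c},\qquad
\delta^2=\frac{\langle H_{\rm hole}\rangle}{N_c},\qquad \zeta=\alpha+\delta,
\ee
and $D(f,g)=\|A(f,g)\psi\|$. Translational invariance gives
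$D(v_x,v_x)\lesssim\alpha$ and $\|C_x\psi\|\le\delta$ for every $x$. Our aim is
to bound
\be
d(R)=\zeta+\max_{|x-x'|\le R}D(v_x,v_{x'}),\qquad
b(R)=\zeta+\sup_{x,f}D(f,v_x),
\ee
where $R\ge1$ and $f$ is a unit vector supported within a distance $R$ of $x$.

We first record how $\beta$ enters. The translates of
$g=1_{\lambda>\kappa}Qu$, with $u$ local, satisfy
$\sum|g\rangle\langle g|\lesssim\kappa^{-2}hQ$ by Eq.~(\ref{eq:gap}). Hence
$\|c_\sigma(g)\psi\|\lesssim\beta/\kappa$. The same holds with a smooth cutoff.
Treating the remainder by Eq.~(\ref{eq:small}), we get, for $A=A(f,f')$ with
$\|f\|,\|f'\|\lesssim1$ and $\kappa\ge1/\xi$,
\be
\|c_\sigma(Qu)A\psi\|\lesssim\beta/\kappa+\kappa\|A\psi\|,\qquad
\|c_\sigma(Qy_e)\psi\|\lesssim\beta .
\label{eq:kin}
\ee
The second bound uses $QB^\dagger BQ\lesssim hQ$.

\subsection{The algebra of singlet pairs}

Put $X(\phi,f)=\sum_\sigma c^\dagger_\sigma(\phi)c_\sigma(f)-\ip f\phi$. The
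anticommutation relations give
\begin{align}
[A(f,g),C(\phi)]&=-\ip g\phi X(\phi,f)-\ip f\phi X(\phi,g),\label{eq:c1}\\
[X(\phi,f),A(z,g)]&=-\ip z\phi A(f,g)-\ip g\phi A(z,f),\label{eq:c2}\\
[X(\phi,f),C(g)]&=\ip fg\,A(\phi,g)^\dagger .\label{eq:c3}
\end{align}
We combine them with
$\|[O,O']\psi\|\le\|O\|\|O'\psi\|+\|O'\|\|O\psi\|$.

Call $z$ a {\it pivot} if $\|z\|\lesssim1$, $D(z,z)\lesssim\zeta$, and
$|\ip z{\phi_x}|\gtrsim1$ for some $x$. Each $v_x$ is a pivot.
Eq.~(\ref{eq:c1}) with $f=g=z$ gives $\|X(\phi_x,z)\psi\|\lesssim\zeta$. Using it
again with $g=z$, and then Eq.~(\ref{eq:c2}), we find for all $f$ and $g$
\begin{align}
\|X(\phi_x,f)\psi\|&\lesssim D(f,z)+\|f\|\zeta,\label{eq:X}\\
D(f,g)&\lesssim\|g\|D(f,z)+\|f\|D(z,g)+\|f\|\|g\|\zeta .\label{eq:chain}
\end{align}

On one site, the three tensors $v_x\otimes v_x$ span the symmetric tensors. Thus
$D(f,g)\lesssim\alpha$ for unit vectors on the same site. If $x$ and $x'$ are
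the two halves of a bond, then $v_x+v_{x'}\propto y_e$, and so
$\ip{v_{x'}}{\phi_x}=-\frac16+O(\xi^{-9/5})$. Eq.~(\ref{eq:c2}) for
$[X(\phi_x,v_x),A(v_{x'},v_{x'})]$ then gives $D(v_x,v_{x'})\lesssim\zeta$. A
bounded number of applications of Eq.~(\ref{eq:chain}) yields
\be
D(f,g)\lesssim\zeta\qquad\mbox{for $f,g$ local at the same point.}
\label{eq:local}
\ee
In particular each $a_p$ is a pivot, by Eq.~(\ref{eq:small}). A disk of radius
$2R$ is covered by a bounded number of disks of radius $R$, so
Eq.~(\ref{eq:chain}) also gives
\be
d(2R)\lesssim d(R),\qquad b(2R)\lesssim b(R).
\label{eq:double}
\ee

Next we bound the holes in a state from which a pair has been removed. For nearby
$x$ and $x'$, Eq.~(\ref{eq:c3}) reads
$[X(\phi_{x'},v_x),C_x]=\frac16A(\phi_{x'},\phi_x)^\dagger$. By
Eqs.~(\ref{eq:X}) and (\ref{eq:local}),
$\|A(\phi_{x'},\phi_x)^\dagger\psi\|\lesssim\zeta$. For $u$ local at $x$, the
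vector $Pu$ is a bounded combination of nearby $\phi_{x'}$, and hence
$\|C(Pu)\psi\|\lesssim\zeta$. Eqs.~(\ref{eq:c1}), (\ref{eq:X}), and
(\ref{eq:chain}) now give, for $\|f\|,\|g\|\lesssim1$,
\be
\|C(Pu)A(f,g)\psi\|\lesssim\zeta+|\ip g{Pu}|\,D(f,v_x)+|\ip f{Pu}|\,D(g,v_x).
\label{eq:hole}
\ee

Finally, split a wave packet of Eq.~(\ref{eq:packet}) into shells of radius
$2^iR_j$. The shell norms decay faster than any power of $2^{-i}$, whereas $b$
grows by at most a fixed factor per shell. Therefore
\be
\|f\|\lesssim M_j/R_j,\qquad D(f,v_x)\lesssim M_j\,b(R_j)/R_j .
\label{eq:Dpacket}
\ee
Summing Eq.~(\ref{eq:packet}) over $j$ shows that the part of $Py_e$ in the shell
of radius $2^i\xi$, $i\ge1$, has norm $\lesssim\xi^{-1}2^{-(m-1)i}$. Every part of
$Py_e$ also has norm $\lesssim\xi^{-9/5}$. The geometric mean of these two bounds
gives $D(Py_e,v_x)\lesssim\xi^{-7/5}b(\xi)$ for $x$ near $e$. Together with
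Eq.~(\ref{eq:kin}), this implies for local $g$
\be
D(y_e,g)\lesssim\gamma,\qquad \gamma\equiv\alpha+\beta+\xi^{-7/5}b(\xi).
\label{eq:gamma}
\ee

\subsection{The extra hole between two plaquettes}

Eq.~(\ref{eq:local}) charges a local singlet to the holes. We now locate the
hole responsible for it.

Take two disjoint hexagons $p,p'$ joined by a bond, and let $S$ be their twelve
sites. Let $\mathcal E$ be the space of orbitals on $S$ that are orthogonal to
the thirteen $y_e$ inside $S$. It has dimension $11$ and contains $a_p$ and
$a_{p'}$. Let $Z$ be the $9$-dimensional orthogonal complement of these two
states in $\mathcal E$. For an orbital $v$ on a single site of $S$, let $\bar v$
be its projection onto $\mathcal E$. The difference $v-\bar v$ is a combination
of the $y_e$, so Eq.~(\ref{eq:gamma}) gives $D(\bar v,\bar v')\lesssim\gamma$ for
unit vectors $v,v'$ on the same site.

Let $\mathcal N$ be the common kernel of these operators $A(\bar v,\bar v')$ in
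the Fock space of $\mathcal E$. It is graded by particle number. We claim that a
state $\Psi\in\mathcal N$ with at least $11$ particles has maximal spin. The
argument is a local form of Mielke's \cite{mielke1993}.

Choose a basis $g_1,\dots,g_{11}$ of $\mathcal E$ among the $\bar v$, and expand
$\Psi$ in the creation operators of the dual basis. The conditions
$A(g_i,g_i)\Psi=0$ forbid double occupation, so every dual orbital holds exactly
one particle. For $\bar v=\sum_i\xi_ig_i$, the terms of $A(\bar v,\bar v)\Psi$
with different pairs $i<j$ have different empty orbitals and vanish separately.
Thus $A(g_i,g_j)\Psi=0$ whenever $\xi_i\xi_j\neq0$. This says that $\Psi$ is
symmetric under the exchange of spins $i$ and $j$.

Suppose that these exchanges did not connect all eleven orbitals. Then
$\mathcal E=\mathcal E_1\oplus\mathcal E_2$ nontrivially, with each $\bar v$ in
one summand. The $\bar v$ of a given site form a linear space, so they all lie in
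the same summand. Neighboring sites share the vector $\bar v_x=-\bar v_{x'}$ of
their bond. This vector is nonzero, since it overlaps the restriction to $S$ of a
plaquette state running along that bond. As $S$ is connected, all $\bar v$ lie in
one summand, a contradiction. The claim is proved.

For $u_1,\dots,u_9\in Z$ and arbitrary spins, consider
$T=c_{\sigma_1}(u_1)\cdots c_{\sigma_9}(u_9)A(a_p,a_{p'})$. It removes eleven
particles, two of them in a singlet, and so it vanishes on $\mathcal N$. In this
fixed finite-dimensional algebra, $T$ is therefore a sum of the
$A(\bar v,\bar v')$ multiplied on the left by bounded operators. Hence
\be
\|T\psi\|\lesssim\gamma\qquad\mbox{if all }\|u_i\|\lesssim1 .
\label{eq:T}
\ee

We transfer this statement to the flat band. A vector $u\in\mathcal E$ defines a
flow on $S$ with zero total outflow. The outgoing bonds are connected through the
surrounding ring of hexagons. The flow therefore extends to a local vector
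$g\in\ker B$ that equals $u$ on $S$, with $\|g\|\lesssim\|u\|$. From
$\|u\|^2=\ip g{P_0u}$ we get $\|P_0u\|\gtrsim\|u\|$. Thus $P_0Z$ has an
orthonormal basis $P_0u_1,\dots,P_0u_9$ with $u_i\in Z$ local.

Let $F$ project onto the states with at most eight particles in $P_0Z$. Then
\be
F\le\sum_{i=1}^9e(P_0u_i).
\label{eq:F}
\ee
On the other hand, $1-F$ is bounded by the sum of $Y^\dagger Y$ over all products
$Y$ of nine distinct operators $c_\sigma(P_0u_i)$. In $YA(a_p,a_{p'})\psi$,
replace each $P_0u_i$ by $u_i$, one at a time, using
$u_i-P_0u_i=Qu_i+(P-P_0)u_i$. Eqs.~(\ref{eq:small}), (\ref{eq:kin}),
(\ref{eq:local}), and (\ref{eq:T}) give, for $\kappa\ge1/\xi$,
\be
\|(1-F)A(a_p,a_{p'})\psi\|\lesssim\gamma+\beta/\kappa+\kappa\zeta .
\label{eq:extra}
\ee
Up to this error, a singlet on the two plaquettes comes with a hole in an orbital
orthogonal to both.

\subsection{Spin rigidity at long distances}

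We show that for $1\le R\le\xi$
\be
d(R)^2\lesssim R\zeta^2+R^2\gamma^2+R^3\beta^2 .
\label{eq:d}
\ee
The essential point is that the hole density is multiplied by $R$ and not by
$R^2$.

Write $d=d(R)$ and take $|x-x'|\le R$. One third of the hexagons, in the Kekul\'e
pattern, are disjoint and cover all sites. Neighboring ones are joined by a single
bond. Choose a chain of distinct such hexagons from near $x$ to near $x'$, with
orthonormal states $a_0,\dots,a_n$ and $1\le n\lesssim R$. Let $Z_j$ and $F_j$
belong to the pair $(a_j,a_{j+1})$, and put $\chi=A(a_0,a_n)\psi$. Using $a_0$
and $a_n$ as pivots gives $D(v_x,v_{x'})\lesssim\|\chi\|+\zeta$. By
Eq.~(\ref{eq:double}), all singlet amplitudes between local vectors on the chain
are $\lesssim d$.

Let $u$ be local on the chain, orthogonal to $a_0$ and $a_n$, with $\|P_0u\|=1$.
Then $\ip{a_0}{Pu}=\ip{a_0}{(P-P_0)u}=O(1/\xi)$, and likewise for $a_n$.
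Eqs.~(\ref{eq:small}) and (\ref{eq:hole}) imply
\be
\|e(P_0u)\chi\|\lesssim\zeta+d/\xi .
\label{eq:holechain}
\ee
This applies to $u=a_j$ with $0<j<n$. It also applies to the $u_i\in Z_j$, so
Eq.~(\ref{eq:F}) gives $\|F_j\chi\|\lesssim\zeta+d/\xi$.

Let $\Pi$ project onto the states in which every $a_j$ is singly occupied. Double
occupation of $a_j$ has amplitude $\frac12D(a_j,a_j)\lesssim\zeta$. An empty end
orbital is annihilated by $A(a_0,a_n)$. The projectors of the interior orbitals
commute with $A(a_0,a_n)$, and their holes are bounded by
Eq.~(\ref{eq:holechain}). Consequently
\be
\|\chi\|^2\lesssim\|\Phi\|^2+R(\zeta+d/\xi)^2,\qquad \Phi=\Sigma_{0n}\psi,
\label{eq:chi}
\ee
where $\Sigma_{ij}=\frac12\Pi A(a_i,a_j)^\dagger A(a_i,a_j)$.

On the range of $\Pi$, $\Sigma_{ij}$ is the singlet projector of spins $i$ and
$j$, and $1-2\Sigma_{ij}$ exchanges them. We write the exchange of $0$ and $n$ as
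a product of $2n-1$ neighboring exchanges and telescope, as in the comparison
method of Ref.~\cite{diaconis}. This gives
\be
\Sigma_{0n}=\sum_{l=1}^{2n-1}W_l\,\Sigma_{j_l,j_l+1},\qquad
\|\Phi\|^2=\sum_l\ip{W_l^\dagger\Phi}{\Sigma_{j_l,j_l+1}\psi},
\ee
where each $W_l$ permutes the spins of the chain.

The space $P_0Z_j$ is orthogonal to every $a_i$. Hence $F_j$ commutes with $\Pi$,
$W_l$, and all $A(a_i,a_{i'})$. Inserting $F_j+(1-F_j)$ with $j=j_l$, we bound the
$l$-th term by
\be
\|F_j\Phi\|\,\|\Sigma_{j,j+1}\psi\|+\|\Phi\|\,\|(1-F_j)\Sigma_{j,j+1}\psi\| .
\ee
Here $\|F_j\Phi\|\lesssim\|F_j\chi\|$ and
$\|\Sigma_{j,j+1}\psi\|\lesssim\zeta$. With Eq.~(\ref{eq:extra}),
\be
\|\Phi\|^2\lesssim R(\zeta+d/\xi)\zeta+R\|\Phi\|(\gamma+\beta/\kappa+\kappa\zeta).
\ee
Choose $\kappa=R^{-1/2}$, use Eq.~(\ref{eq:chi}), and maximize over $x,x'$. Since
$R\le\xi$, the result is
\be
d^2\lesssim R\zeta^2+R^2\gamma^2+R^3\beta^2+d\zeta+d^2/\xi .
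\ee
For large $\xi$ the last two terms can be absorbed, and Eq.~(\ref{eq:d}) follows.

\subsection{Singlets in extended orbitals}

The triangle inequality gives only $b(R)\lesssim R\,d(R)$, which is too weak. We
improve it by noting that removing a singlet from an orbital leaves that orbital
empty, unless it was doubly occupied.

Let $f$ be a unit vector supported within $R\le\xi$ of $x_0$, and put $z=v_{x_0}$
and $d=d(R)$. Now write
\be
\chi=A(z,f)\psi=\sum_xf_x\chi_x,\qquad \chi_x=A(z,v_x)\psi,\qquad f_x=\ip f{v_x}.
\ee
We have $\|\chi_x\|\le d$, $\sum_x|f_x|^2=1$, and $\sum_x|f_x|\lesssim R$. Let
$e_x=e(\sqrt6\,\phi_x)$. The identity
$c_\sigma(v)A(z,v)=-\frac12c_\sigma(z)A(v,v)$ and Eq.~(\ref{eq:kin}) give
\be
\|(1-e_x)\chi_x\|\lesssim\sum_\sigma\|c_\sigma(\phi_x)\chi_x\|
\lesssim\alpha+\beta/\kappa+\kappa d .
\ee
Since $D(f,v_x)\lesssim\|\chi\|+d$ by Eq.~(\ref{eq:chain}), Eq.~(\ref{eq:hole})
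gives
\be
\|e_x\chi\|\lesssim\zeta+\big(|\ip f{\phi_x}|+|\ip z{\phi_x}|\big)(\|\chi\|+d).
\ee
Insert $e_x+(1-e_x)$ into $\|\chi\|^2=\sum_xf_x\ip\chi{\chi_x}$. The
Cauchy--Schwarz inequality and $\sum_x|\ip g{\phi_x}|^2\le\|g\|^2$ yield
\be
\|\chi\|^2\lesssim R\|\chi\|(\alpha+\beta/\kappa+\kappa d)+d\,(R\zeta+\|\chi\|+d).
\ee
Let $\Lambda$ be a large number to be fixed later, on which the constants do not
depend. With $\kappa=\Lambda/R$ and
$Rd\zeta\le\Lambda^2d^2+R^2\zeta^2/\Lambda^2$, we arrive at
\be
b(R)^2\lesssim R^2\alpha^2+\Lambda^2d(R)^2+\Lambda^{-2}(R^4\beta^2+R^2\zeta^2).
\ee

Assume $\xi\ge\Lambda^4$, and define
\be
\mathcal M=\Lambda^2\alpha^2+\Lambda^{-2}(\xi^2\beta^2+\delta^2).
\ee
Substituting Eq.~(\ref{eq:d}) and the definition of $\gamma$, we find
\be
b(R)^2\lesssim R^2\mathcal M+\Lambda^2R\delta^2+\Lambda^2R^2\xi^{-14/5}b(\xi)^2 .
\ee
At $R=\xi$ the coefficient of $b(\xi)^2$ is at most $\Lambda^{-6/5}$. That term
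can be absorbed, which gives $b(\xi)^2\lesssim\xi^2\mathcal M$. Substituting back,
\be
b(R)^2\lesssim R^2\mathcal M+\Lambda^2R\delta^2\qquad(1\le R\le\xi).
\label{eq:b}
\ee

\section{Ground states in the homogeneous system}
\label{sect:energy}

\subsection{The energy bound}

Let $N_1$ count the particles in the lowest band. We have the identity
\be
H-\mu N-(E_0-\mu N_c)=\sum_{\vec k,\,i\ge2}(\epsilon_i-\mu)n_{i\vec k}+H_{\rm int}
+(\mu-\tau)(N_c-N_1)-\sum_{\vec k}w\,(n_{1\vec k}-1).
\label{eq:energy}
\ee
Assume also that $\tau\ln\xi\le\Omega/\Lambda^4$ and $\tau\le\eta\Omega/2$. By
Eq.~(\ref{eq:gap}), the first term is at least $\eta K/2$.

For the last term, put $f_{jx}=\theta_j\sqrt w\,Pv_x$, so that
$\sum_{jx}|f_{jx}\rangle\langle f_{jx}|=wP$. An occupation can exceed one only
through double occupation:
\be
\langle n(f)\rangle-\|f\|^2\le\frac{D(f,f)^2}{4\|f\|^2}
\lesssim\big(D(f,v_x)+\|f\|\zeta\big)^2 ,
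\ee
where the second step is Eq.~(\ref{eq:chain}). Eqs.~(\ref{eq:Dpacket}) and
(\ref{eq:b}) therefore give
\begin{align}
\frac1{N_c}\sum_{\vec k}w\,\langle n_{1\vec k}-1\rangle
&\lesssim\sum_j\Big(\Omega^2+\frac\tau{R_j^2}\Big)b(R_j)^2\nonumber\\
&\lesssim(\Omega+\tau\ln\xi)\mathcal M+\Lambda^2\Big(\frac\Omega\xi+\tau\Big)\delta^2
\ \lesssim\ \Omega\mathcal M .
\label{eq:gain}
\end{align}

For the third term we use the particle-hole identity of a band with uniform
density, familiar from flat-band Hubbard models \cite{tovmasyan}. Summing
$C_x^\dagger C_x-C_xC_x^\dagger=\frac16[\frac16-n(\phi_x)]$ over $x$ gives
\be
N_c-N_1=6H_{\rm hole}-6\sum_xC_xC_x^\dagger .
\label{eq:ph}
\ee
The first part contributes at least $3\eta\Omega\delta^2$ per cell to
Eq.~(\ref{eq:energy}).

To bound the second part, write $\phi_x=v_x-q_<-q_>$. Here $q_<$ is the sum of
$\theta_j^2Qv_x$ over $R_j\ge\xi/\sqrt\Lambda$. The remainder $q_>$ is supported
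at $\lambda\gtrsim\sqrt\Lambda/\xi$, so
$\|c_\sigma(q_>)\psi\|\lesssim\xi\beta/\sqrt\Lambda$. By Eqs.~(\ref{eq:Dpacket})
and (\ref{eq:chain}), both $D(q_<,v_x)$ and $D(q_<,q_<)$ are
$\lesssim\sqrt\Lambda\,b(\xi)/\xi$. Expanding
$C_x^\dagger=\frac12A(\phi_x,\phi_x)$, we obtain
\be
\|C_x^\dagger\psi\|^2\lesssim\alpha^2+\xi^2\beta^2/\Lambda+\Lambda\mathcal M .
\label{eq:doubleocc}
\ee

We now collect the terms, using $\mu\le\Omega=\xi^{-2}$. With an absolute
constant $C_*$, the expectation value of Eq.~(\ref{eq:energy}) per cell is at
least
\be
\frac\eta2\beta^2+2U\alpha^2+3\eta\Omega\delta^2
-C_*\Big[\Lambda^3\Omega\alpha^2+\frac{\beta^2+\Omega\delta^2}{\Lambda}\Big].
\ee
Fix $\Lambda\ge4C_*/\eta$ large enough for the earlier steps. Then choose $c_\eta$
so small that Eq.~(\ref{eq:hyp}) implies $U\ge C_*\Lambda^3\Omega$ and all the
assumptions made on $\xi$, $\tau$, and $\ell$. The last expression is then at least
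$\eta\beta^2/4+U\alpha^2+\eta\Omega\delta^2$. This proves Eq.~(\ref{eq:main}).

\subsection{Uniqueness, Hall conductance, and critical repulsion}
\label{subsect:conseq}

The states of $\mathcal F$ attain $E_0-\mu N_c$. Conversely, let $\varrho$ be the
normalized projector onto all ground states. Eq.~(\ref{eq:main}) forces
$\alpha=\beta=\delta=0$. By Eqs.~(\ref{eq:chain}), (\ref{eq:local}), and
(\ref{eq:double}), every $A(f,g)$ annihilates the ground states. For an
orthonormal basis $\{g_i\}$,
\be
\sum_{i,j}A(g_i,g_j)^\dagger A(g_i,g_j)=2\Big[\frac N2\Big(\frac N2+1\Big)-\vec S^2\Big],
\ee
so the ground states have maximal spin. Since $\beta=0$ we have $N=N_1$, and
Eq.~(\ref{eq:ph}) gives $N_1=N_c$. The ground space is thus $\mathcal F$.

Applying Eq.~(\ref{eq:main}) at the two ends of the interval of $\mu$ bounds the
ground state energies at neighboring particle numbers:
\be
E(N_c+1)+E(N_c-1)-2E(N_c)\ge(1-2\eta)\Omega .
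\ee

The sector of maximal spin is invariant under all spin-independent one-body
operators, including the currents, and $H_{\rm int}$ vanishes on it. The Kubo
formula for any state in $\mathcal F$ is therefore that of free spinless fermions
filling the lowest band. It gives the Chern number \cite{tknn}, which is
${\rm sgn}(\Omega)$ at $t_\perp=0$ in the convention of
Refs.~\cite{wu2008,source}. The $\pi$-bonding does not close the gap and leaves
this number unchanged. The proof of the theorem is complete.

For the necessity of $U\gtrsim|\Omega|$, start from the spin-up member of
$\mathcal F$. Move one particle from the top of the band to the bottom, and flip
its spin. The band energy falls by $W$. The interaction energy is at most
$2U\times\frac16$, because $\langle n_\up(v_x)\rangle\le\frac16$. For $U<3W$ this
state lies below all fully polarized states with $N=N_c$. Hence the critical
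repulsion at small $\Omega$ satisfies
\be
3W\le U_c\le{\rm const}\times|\Omega| .
\ee

A second plateau follows by symmetry. The particle-hole transformation with
opposite signs on the two sublattices maps $H$ to itself, up to a constant and a
multiple of $N$. Under Eq.~(\ref{eq:hyp}), the ground states at $N=7N_c$ are
therefore also ferromagnetic QAHE states, with $S=N_c/2$. One spin component
fills four bands and the other fills three.

\section{The ferromagnetic plateau in a soft trap}
\label{sect:trap}

Now add a potential $V_T$, and consider a ground state of
$H+\sum_{\vec r}V_T(\vec r)n(\vec r)-\mu N$ with a definite particle number. Take
an $\ell\times\ell$ block for which Eq.~(\ref{eq:hyp}) holds. Suppose that
$|\nabla V_T|\le\mathcal G$ in the block, and that the local chemical potential
$\mu_{loc}=\mu-V_T$ at its center lies in the interval of the theorem.

Regard the reduced state of the block as a state on the periodic lattice. Replace
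it by a member of $\mathcal F$, keeping the reduced state outside. This cannot
lower the total energy. The boundary bonds contribute $O(\ell)$, and the variation
of $V_T$ contributes $O(\mathcal G\ell^3)$. Eq.~(\ref{eq:main}) then shows that the
translational average of the reduced state obeys
\be
\alpha^2+\beta^2+\delta^2=O(1/\ell+\mathcal G\ell).
\ee
In this section the constants may depend on $\Omega$, $U$, and $\eta$.

For a soft trap choose $\ell\asymp\mathcal G^{-1/2}$. By Eqs.~(\ref{eq:ph}) and
(\ref{eq:doubleocc}), the mean filling per site in the block is
$\frac12+O(\mathcal G^{1/2})$. By Eqs.~(\ref{eq:chain}) and (\ref{eq:local}), the
mean singlet probability at any fixed separation is $O(\mathcal G^{1/2})$.
Eq.~(\ref{eq:X}) and the bound on $\beta$ show that the averaged, spin-summed
one-particle density matrix at fixed separation equals $P$ up to
$O(\mathcal G^{1/4})$.

The plateau at $\langle n\rangle=\frac12$ found in Ref.~\cite{source} thus
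persists in the interacting two-component gas, and is locally the Chern
ferromagnet. These estimates do not resolve the circulating current, which is of
order $\mathcal G$. They also leave open the polarization of the metallic shells.

\section{Experimental signatures}
\label{sect:dect}

Fermions have been loaded into higher bands of optical lattices \cite{hachmann}.
With two components and no interactions, the filling $\langle n\rangle=\frac12$
gives a half-filled band. An incompressible plateau at this filling is therefore
an interaction effect. Its Chern number can be read from the response of the
density to a synthetic magnetic field \cite{streda,source}.

The spin populations need not be unequal. For even $N_c$, $\mathcal F$ contains a
state with $S_z=0$, which is the ground state of the balanced mixture. It has the
same Hall conductance, and its transverse spin satisfies
$\langle S_x^2+S_y^2\rangle=\frac{N_c}2(\frac{N_c}2+1)$. This can be tested by a
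$\pi/2$ pulse followed by spin-resolved imaging.

\section{Conclusions and Outlook}
\label{sect:conc}

We have proved that contact repulsion turns the rotating $p$-orbital honeycomb
metal at one fermion per cell into a fully polarized QAHE insulator. The result
holds for all $U$ above a threshold of order $|\Omega|$, and the plateau has
asymptotically the full width of the band gap. Flatness of the Chern band is not
required. It is replaced by two properties: the dispersion is confined to a small
part of the Brillouin zone, and dilute holes do not destroy the spin rigidity.

The theorem concerns zero temperature and small $|\Omega|/t_\pp$. We have not
evaluated $c_\eta$, so the result gives no numerical phase boundary and does not
reach values such as $\Omega/t_\pp=\frac34$. The exact limit of $U_c/|\Omega|$ is
also open. The lattice geometry enters mainly through the flow description of the
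flat band. This suggests trying the same method on the kagome and other
line-graph lattices with a weak chiral flux.

\end{document}
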